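\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}_0}
\DeclareMathOperator{\FA}{FA}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dens}{dens}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Lipschitz maps attaining their norm at a derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs of real Banach spaces $X$, $Y$ for which the Lipschitz maps that attain their norm at a Fr\'echet derivative are norm dense in $\Lip(X,Y)$. For functionals this happens exactly when the farthest point problem is generically well posed in $X^*$, and then such functionals even form a residual set. The condition holds for reflexive Fr\'echet smooth spaces and, after renorming, for all spaces with separable dual, but it fails for every non-smooth plane. If both $X$ and $Y$ have dimension at least two, density always fails.
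\end{abstract}

\maketitle

\section{Introduction and motivation}

Throughout the paper, $X$ and $Y$ are non-zero real Banach spaces. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere, $B(x,r)$ for closed balls, and $L(X,Y)$ for the space of bounded linear operators. By $\Lip(X,Y)$ we mean the Banach space of Lipschitz maps $f:X\longrightarrow Y$ with $f(0)=0$, normed by the least Lipschitz constant, and we put $\Lip(X)=\Lip(X,\R)$.

The Bishop-Phelps theorem \cite{BP} says that every element of $X^*$ is a limit of norm attaining functionals. Kadets, Mart\'{\i}n and Soloviova \cite{KMS} asked what remains of this theorem in $\Lip(X)$. They showed that the functionals whose norm is attained at a pair of points are never dense. They also proved that, for uniformly convex $X$, density is restored if the norm is only required to be a limit of slopes along a sequence of pairs whose positions and directions converge.

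Godefroy \cite{God} proposed a more demanding notion than the latter, in which the norm is attained by a directional derivative. Choi, Choi and Mart\'{\i}n \cite[Theorem~3.1]{CCM} proved that such maps are dense in $\Lip(\R,Y)$ if and only if $Y$ has the Radon-Nikod\'ym property (RNP). See also \cite{Choi}. These works contain no positive density result for derivatives when $\dim X\ge2$.

Here we consider the full derivative. By Preiss's theorem and its mean value estimate \cite{Preiss}, every Lipschitz functional on an Asplund space satisfies
\[
\|f\|=\sup\{\|f'(x)\|: f\text{ is Fr\'echet differentiable at }x\}.
\]
The Bishop-Phelps question for this formula is whether a small perturbation of $f$ turns the supremum into a maximum.

\begin{definition}
A map $f\in\Lip(X,Y)$ \emph{attains its norm at a Fr\'echet derivative} if it is Fr\'echet differentiable at some $x\in X$ and $\|f'(x)\|=\|f\|$. The set of these maps is denoted by $\FA(X,Y)$, or by $\FA(X)$ when $Y=\R$.
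\end{definition}

If $X$ is reflexive, a functional from $\FA(X)$ attains its norm both in the sense of Godefroy and in the directional sense of \cite{KMS}. The answer to our question involves a classical problem of approximation theory.

\begin{definition}
Let $C$ be a non-empty closed bounded subset of a Banach space $Z$. The \emph{farthest point problem} for $C$ is \emph{well posed} at $z\in Z$ if every sequence $\{c_n\}$ in $C$ with $\|c_n-z\|\longrightarrow\sup_{c\in C}\|c-z\|$ converges. We say that $Z$ has \emph{property} (F) if for every such $C$ the problem is well posed on a dense subset of $Z$.
\end{definition}

Density theorems for farthest points go back to Edelstein \cite{Ede} and Asplund \cite{Asp}. The survey \cite{Cob} gives an account of the subject.

Our main result is that {\slshape $\FA(X)$ is dense in $\Lip(X)$ if and only if $X^*$ has property} (F){\slshape, and in this case $\FA(X)$ is residual} (Theorem~\ref{th:main}). No separability is assumed. We also prove that {\slshape $\FA(X,Y)$ is never dense when $\dim X\ge2$ and $\dim Y\ge2$}, even if G\^ateaux derivatives are admitted (Theorem~\ref{th:vector}). Together with the one-dimensional theorem of \cite{CCM}, this settles the question for every pair of Banach spaces (Corollary~\ref{cor:all}).

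The positive half is the content of section~\ref{sec:steep}. On every Banach space, a generic Lipschitz functional has a point from which it rises and falls with almost maximal slope at all small scales (Theorem~\ref{th:steep}), and property (F) makes this a point of differentiability. That maximal slope can force differentiability is an idea of Fitzpatrick \cite{Fitz}, which also lies behind \cite{Preiss}. Category always refers to the Lipschitz norm. For the very different behaviour of typical maps in the uniform metric, see \cite{DM}.

In section~\ref{sec:F} we study property (F). The dual of a Fr\'echet smooth space with the RNP has it, so the theorem applies to Hilbert spaces and to $L_p$ for $1<p<\infty$. On the other hand, if $X^*$ has (F), then $X$ is an Asplund space with the Mazur intersection property. It follows that density holds in a normed plane exactly when the plane is smooth, and that a separable space has an equivalent norm for which density holds exactly when its dual is separable (Corollary~\ref{cor:ex}).

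For the negative half we need a map near which \emph{no} map attains its norm at \emph{any} point. Section~\ref{sec:prelim} contains the construction, and the main results are deduced in section~\ref{sec:main}. There we also give a version of Bollob\'as type for uniformly smooth spaces.

Some questions remain. We do not characterize density for G\^ateaux derivatives of functionals in infinite dimensions, and our counterexamples say nothing about the weaker directional notions. Neither do we know which non-separable Asplund spaces can be renormed so that the dual has (F).

We end the introduction with a tool used in all the proofs. The \emph{local Lipschitz constant} $\lip(f,x)$ is the limit, as $r\downarrow0$, of the Lipschitz constant of $f$ on $B(x,r)$. If $\lip(f,\cdot)\le c$ on a convex set, then $f$ is $c$-Lipschitz on that set.

\section{Steepest points of Lipschitz functionals}\label{sec:steep}

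For $f\in\Lip(X)$, $x\in X$ and $r>0$ put
\[
s_f^\pm(x,r)=\sup_{v\in B_X}\frac{\pm\bigl(f(x+rv)-f(x)\bigr)}{r}.
\]
These quantities are continuous in $x$, and $|s_f^\pm-s_g^\pm|\le\|f-g\|$. We call $x$ a \emph{steepest point} of $f$ if both $s_f^+(x,r)$ and $s_f^-(x,r)$ tend to $\|f\|$ as $r\downarrow0$.

\begin{theorem}\label{th:steep}
Let $X$ be a Banach space. Every $f$ in a residual subset of $\Lip(X)$ has a steepest point $x$ such that $x_m\longrightarrow x$ whenever $\lip(f,x_m)\longrightarrow\|f\|$.
\end{theorem}

\begin{proof}
For $\delta\in(0,1)$, let $O_\delta$ be the set of those $f$ for which there are $r_0>0$ and a closed set $G$ with $\diam G<\delta$ such that
\begin{equation}\label{eq:O}
\sup_{x\notin G}\lip(f,x)<\|f\|\quad\text{and}\quad
\inf_{x\in G,\ 0<r\le r_0}s_f^\pm(x,r)>(1-\delta)\|f\|.
\end{equation}
This set is open and invariant under multiplication by positive numbers. Let $f\in\bigcap_{n\ge2}O_{1/n}$, with corresponding sets $G_n$. A sequence $\{x_m\}$ with $\lip(f,x_m)\longrightarrow\|f\|$ lies eventually in each $G_n$. So it converges, and its limit is the only point of $\bigcap_nG_n$. By \eqref{eq:O}, this is a steepest point. It remains to show that $O_\delta$ is dense.

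Let $\|f\|=1$ and $0<\eps<\delta/4$. Put $\gamma=\delta/2$ and fix $0<\beta<\eps\gamma/6$. Choose $y,z$ such that
\[
0<\ell:=\|z-y\|<\delta/4\quad\text{and}\quad f(z)-f(y)>(1-\beta)\ell .
\]
Put $r_0=\beta\ell$ and consider the closed set
\[
G=\{x\in B(y,2\ell): s_f^\pm(x,r)\ge1-\gamma\text{ for all }0<r\le r_0\}.
\]
Let $w=1$ on $G$ and $w=1-\gamma/2$ outside $G$. Denote by $u(x)$ the infimum of the arc length integrals $\int_\Gamma w$ over all polygonal paths $\Gamma$ from $y$ to $x$. Then $u$ is $1$-Lipschitz, $u(y)=0$, and $\lip(u,x)\le1-\gamma/2$ for $x\notin G$. We claim that
\begin{equation}\label{eq:u}
u(z)\ge(1-2\beta)\ell .
\end{equation}

Let $\Gamma:[0,T]\longrightarrow X$ be a polygonal path from $y$ to $z$, parametrized by arc length. If $T>2\ell$, then $\int_\Gamma w\ge T/2>\ell$. Otherwise $\Gamma$ lies in $B(y,2\ell)$. The function $m(t)=t-f(\Gamma(t))$ is continuous and non-decreasing, and its total increment is at most $D=T-(1-\beta)\ell$. Let $E$ be the set of $t\in[0,T]$ such that $|m(t')-m(t)|>\gamma|t'-t|$ for some $t'\in[0,T]$. The rising sun lemma, applied in both directions, shows that $E$ has measure at most $2D/\gamma$. If $t\in[r_0,T-r_0]\setminus E$ and $0<r\le r_0$, then
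\[
\pm\bigl(f(\Gamma(t\pm r))-f(\Gamma(t))\bigr)\ge(1-\gamma)r,
\]
so $\Gamma(t)\in G$. Therefore
\[
\int_\Gamma w\ge T-\frac\gamma2\Bigl(2r_0+\frac{2D}\gamma\Bigr)=(1-\beta)\ell-\gamma\beta\ell,
\]
and \eqref{eq:u} is proved.

Now let $g=f+\eps(u-u(0))$, so that $\|g-f\|\le\eps$. The pair $(y,z)$ gives
\[
\|g\|\ge1+\eps-3\beta>1+\eps-\eps\gamma/2\ge\sup_{x\notin G}\lip(g,x).
\]
For $x\in G$ and $r\le r_0$ we have $s_g^\pm(x,r)\ge1-\gamma-\eps$, and this number exceeds $(1-\delta)(1+\eps)\ge(1-\delta)\|g\|$. Hence $g\in O_\delta$.
\end{proof}

To pass from steepest points to derivatives, we restate property (F). For a non-empty bounded set $K\subset X^*$ write
\[
\|K\|=\sup_{p\in K}\|p\|,\qquad
\omega(K)=\lim_{\beta\downarrow0}\ \diam\{p\in K:\|p\|>\|K\|-\beta\}.
\]
For closed $K$, the farthest point problem is well posed at $-x^*$ exactly when $\omega(K+x^*)=0$. The function $\omega$ is upper semicontinuous for the Hausdorff distance. Indeed, if the distance between $K$ and $K'$ is less than $\eps$, then each $p'\in K'$ with $\|p'\|>\|K'\|-\beta$ lies within $\eps$ of some $p\in K$ with $\|p\|>\|K\|-\beta-2\eps$.

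\begin{lemma}\label{lem:F}
The space $X^*$ has property {\rm(F)} if and only if for every non-empty weak$^*$ compact convex $K\subset X^*$ and every $\eta>0$ the set $\{x^*:\omega(K+x^*)<\eta\}$ is dense.
\end{lemma}

\begin{proof}
Necessity is clear. The sets in question are open, so if they are dense, then $\omega(K+x^*)=0$ on a dense set by Baire's theorem. If $K$ is the weak$^*$ closed convex hull of a bounded set $C$, then $\|C+x^*\|=\|K+x^*\|$, and hence $\omega(C+x^*)\le\omega(K+x^*)$.
\end{proof}

To $f\in\Lip(X)$ we associate the sublinear functional and the set
\[
h_f(v)=\sup_{y\in X,\ t>0}\frac{f(y+tv)-f(y)}t,\qquad K_f=\{p\in X^*:p\le h_f\}.
\]
By the Hahn-Banach theorem, $K_f$ is a non-empty weak$^*$ compact convex set with $h_f(v)=\max_{p\in K_f}p(v)$. Thus $\|K_f\|=\|f\|$, $K_{f+x^*}=K_f+x^*$, and the Hausdorff distance between $K_f$ and $K_g$ is at most $\|f-g\|$. The next lemma is a variant of the argument of \cite{Fitz}.

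\begin{lemma}\label{lem:diff}
If $\omega(K_f)=0$ and $x$ is a steepest point of $f$, then $f$ is Fr\'echet differentiable at $x$ and $\|f'(x)\|=\|f\|$.
\end{lemma}

\begin{proof}
We may assume that $\|f\|=1$. The set $K_f$ has a unique point $p_0$ of norm one. Given $\eta\in(0,1)$, choose $\beta>0$ such that $\|p-p_0\|\le\eta$ for all $p\in K_f$ with $\|p\|>1-\beta$. If $v\in B_X$, $h_f(v)>1-\beta/4$ and $\|w\|\le\beta/4$, then
\begin{equation}\label{eq:h}
h_f(v+w)\le1+p_0(w)+\eta\|w\|,
\end{equation}
because any $p\in K_f$ with $p(v+w)=h_f(v+w)$ satisfies $p(v)>1-\beta$.

Let $y\ne0$ be small and put $r=4\|y\|/\beta$. There are $v_\pm\in B_X$ such that both $f(x+rv_+)-f(x)$ and $f(x)-f(x-rv_-)$ exceed $r(1-\eta\beta/4)=r-\eta\|y\|$. In particular, \eqref{eq:h} applies to $v_\pm$ and gives
\begin{align*}
f(x+y)-f(x-rv_-)&\le h_f(rv_-+y)\le r+p_0(y)+\eta\|y\|,\\
f(x+rv_+)-f(x+y)&\le h_f(rv_+-y)\le r-p_0(y)+\eta\|y\|.
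\end{align*}
Consequently, $|f(x+y)-f(x)-p_0(y)|\le2\eta\|y\|$.
\end{proof}

\begin{corollary}\label{cor:positive}
If $X^*$ has property {\rm(F)}, then every $f$ in a residual subset of $\Lip(X)$ attains its norm at a Fr\'echet derivative at exactly one point $x$. Moreover, if $x_m$ are points of G\^ateaux differentiability and $\|f'(x_m)\|\longrightarrow\|f\|$, then $x_m\longrightarrow x$ and $f'(x_m)\longrightarrow f'(x)$.
\end{corollary}

\begin{proof}
The set $\{f:\omega(K_f)=0\}$ is a $G_\delta$ by upper semicontinuity, and it is dense because $K_{f+x^*}=K_f+x^*$. Intersect it with the set from Theorem~\ref{th:steep} and apply Lemma~\ref{lem:diff}. For the last assertion, note that $f'(x_m)\in K_f$ and $\lip(f,x_m)\ge\|f'(x_m)\|$.
\end{proof}

\section{Farthest points in dual spaces}\label{sec:F}

In this section $K$ is a non-empty weak$^*$ compact convex subset of $X^*$, and $h_K(v)=\max_{p\in K}p(v)$. We use \v{S}mulyan's criterion \cite[Section~I.1]{DGZ}: the norm is Fr\'echet differentiable at $v\in S_X$ if and only if every sequence $\{p_k\}$ in $B_{X^*}$ with $p_k(v)\longrightarrow1$ converges in norm.

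\begin{lemma}\label{lem:crit}
Let $X$ be Fr\'echet smooth, and let $B_X$ be the closed convex hull of a set $V$. Suppose that for every $K$ there is a dense set of $x^*\in X^*$ such that every maximizing sequence for $h_K+x^*$ on $V$ has a subsequence convergent in $X$. Then $X^*$ has property {\rm(F)}.
\end{lemma}

\begin{proof}
Fix such an $x^*$ and put $R=\|K+x^*\|=\sup_V(h_K+x^*)$. We may assume that $R>0$. The function $h_K+x^*$ takes the value $R$ on $B_X$, so $\|p+x^*\|=R$ for some $p\in K$. For $t>0$ put $y^*=x^*+t(p+x^*)$. Then $\|K+y^*\|=(1+t)R$, and it suffices to show that $\omega(K+y^*)=0$.

Let $p_k\in K$ and $\|p_k+y^*\|\longrightarrow(1+t)R$. There are $v_k\in V$ with
\[
(p_k+x^*)(v_k)+t(p+x^*)(v_k)\longrightarrow(1+t)R .
\]
Both $(p_k+x^*)(v_k)$ and $(p+x^*)(v_k)$ then tend to $R$. Hence $\{v_k\}$ is maximizing, and a subsequence converges to some $v$. Along it, $(p_k+x^*)(v)\longrightarrow R=(p+x^*)(v)$, so $p_k\longrightarrow p$ by \v{S}mulyan's criterion. The same applies to every subsequence of $\{p_k\}$.
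\end{proof}

\begin{prop}\label{prop:RNP}
If $X$ is Fr\'echet smooth and has the RNP, then $X^*$ has property {\rm(F)}.
\end{prop}

\begin{proof}
By Stegall's variational principle \cite{Ste}, for a bounded continuous function $h$ on $B_X$ there is a dense set of $x^*$ such that all maximizing sequences for $h+x^*$ converge. Apply Lemma~\ref{lem:crit} with $V=B_X$.
\end{proof}

The RNP is not necessary, since the next result applies to $c_0$. Its proof combines the idea of Schachermayer's renormings with property $\alpha$ \cite{Sch} and the classical Kadec renorming by distances to finite-dimensional subspaces.

\begin{prop}\label{prop:renorm}
If $X^*$ is separable, then $X$ has an equivalent norm whose dual has property {\rm(F)}.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:RNP} we may assume that $\dim X=\infty$. Let $\{0\}=E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces of $X^*$ with dense union, and let $X_n\subset X$ be the annihilator of $E_n$. For each $n$ there is a biorthogonal sequence $(x_{n,i},x_{n,i}^*)_{i\in\N}$ in $8B_{X_n}\times B_{X^*}$ whose functionals are weak$^*$ null. To get it, take a normalized basic sequence in $X_n$ with basis constant at most $2$ and extend its coefficient functionals to elements of $4B_{X^*}$. Then pass to a weak$^*$ convergent subsequence, subtract the limit (which vanishes on the basic sequence), and rescale.

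Let $\{z_{n,i}\}_i$ be dense in $B_{X_n}$, and let $T:\ell_2\longrightarrow X$ be a compact operator with dense range. Put $t_n=100^{-n}$ and
\[
V_n=\{\pm4x_{n,i}\pm z_{n,i}:i\in\N\}\subset33B_{X_n},\qquad V=T(B_{\ell_2})+\sum_nt_nV_n,
\]
where the signs are independent. The seminorms $q_n(x^*)=\sup_{V_n}x^*$ satisfy
\[
\dist(x^*,E_n)\le q_n(x^*)\le33\dist(x^*,E_n).
\]
So the closed convex hull of $V$ is the unit ball of an equivalent norm, whose dual norm is $\|T^*x^*\|+\sum_nt_nq_n(x^*)$. We check the hypotheses of Lemma~\ref{lem:crit} for it, keeping $\|\cdot\|$ for the old norm.

The new dual norm is strictly convex because $T^*$ is injective. Let $v$ be in the new unit sphere, and let $p_k$ be in the new dual ball with $p_k(v)\longrightarrow1$. Then $\{p_k\}$ converges weak$^*$ to the unique supporting functional $p$ at $v$, and the new norms of $p_k$ tend to $1$. All summands of the dual norm are weak$^*$ lower semicontinuous, so $q_n(p_k)\longrightarrow q_n(p)$ for each $n$. Therefore $\limsup_k\dist(p_k,E_n)\le33\dist(p,E_n)$ for all $n$. It follows that $\{p_k\}$ is relatively compact and converges in norm. Thus the new norm is Fr\'echet smooth.

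Now fix $K$ and put $M=\sup_{v\in V}\|v\|$. A \emph{string} is an element $\pi=(w,c_1,c_2,\dots)$ of $T(B_{\ell_2})\times\prod_jV_j$, and its sum is $v(\pi)=w+\sum_jt_jc_j$. Call $\pi$ \emph{$(x^*,\beta)$-good} if
\[
(h_K+x^*)(v(\pi))>\sup\nolimits_V(h_K+x^*)-\beta .
\]
A $(y^*,\beta)$-good string is $(x^*,\beta+2M\|x^*-y^*\|)$-good. Let $D_n$ be the set of $x^*$ such that, for some $\beta>0$, the coordinates $c_1,\dots,c_n$ of $(x^*,\beta)$-good strings take only finitely many values. Each $D_n$ is open, and $D_0=X^*$. For $x^*\in\bigcap_nD_n$, all maximizing sequences in $V$ are totally bounded. By Baire's theorem it remains to prove that $D_{n-1}\subset\overline{D_n}$.

Let $x^*\in D_{n-1}\setminus D_n$, with a corresponding $\beta$. The vectors $w+\sum_{j<n}t_jc_j$ coming from $(x^*,\beta)$-good strings lie in a compact set $Z$. Let $\eps>0$ be so small that $\beta'=\eps t_n/2$ satisfies $\beta'+2M\eps\le\beta$. As $x^*\notin D_n$, there is an $(x^*,\beta')$-good string $\pi_0$ whose coordinate $c_n$ belongs to
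\[
P=\{4\sigma x_{n,i}+z_{n,i},\ 4\sigma x_{n,i}-z_{n,i}\},
\]
where $\sigma=\pm1$ and $i$ is so large that $|x_{n,i}^*|\le t_n/6$ on $Z$. Put $\xi=\sigma x_{n,i}^*$ and $y^*=x^*+\eps\xi$. Note that $\xi\ge3$ on $P$ and $\xi\le1$ on $V_n\setminus P$. A $(y^*,\beta')$-good string $\pi$ is $(x^*,\beta)$-good. If its coordinate $c_n$ were outside $P$, we would have
\[
\xi\bigl(v(\pi_0)-v(\pi)\bigr)\ge2t_n-\frac{t_n}3-66\sum_{j>n}t_j=t_n .
\]
Then $h_K+y^*$ would be larger at $v(\pi_0)$ than at $v(\pi)$ by more than $\eps t_n-\beta'=\beta'$, which is impossible. Hence $y^*\in D_n$.
\end{proof}

In finite dimensions, smoothness can be relaxed to a condition of measure type.

\begin{prop}
If $\dim X<\infty$ and almost every point of $S_{X^*}$ is an exposed point of $B_{X^*}$, then $X^*$ has property {\rm(F)}.
\end{prop}

\begin{proof}
Assume $\dim X\ge2$. For a convex body $Q$, let $S(Q,\Omega)$ be the area of the set of boundary points having an outer normal in $\Omega$. Positivity of mixed area measures gives $S(Q,\cdot)\le S(Q+K,\cdot)$, see \cite[Sections~4.2 and~5.1]{Schn}.

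The points $x_0^*$ that do not minimize $x^*\longmapsto\|K+x^*\|$ are dense. Fix one and put $R=\|K+x_0^*\|$. It lies on the boundary of the convex body $Q=\{x^*:\|K+x^*\|\le R\}$, and $Q+K\subset RB_{X^*}$. Let $\Omega$ be the Borel set of directions in which $Q+K$ and $RB_{X^*}$ have the same supporting hyperplane and the face of $B_{X^*}$ is not a singleton. A point of such a face is either non-exposed or has more than one normal. Hence $S(Q+K,\Omega)=0$, and so $S(Q,\Omega)=0$. Thus, arbitrarily near $x_0^*$, there is $x^*\in\partial Q$ with a unique normal $v$, and $v\notin\Omega$. If $p\in K$ and $\|p+x^*\|=R$, then every normal to $RB_{X^*}$ at $p+x^*$ is normal to $Q$ at $x^*$, so it equals $v$. As $v\notin\Omega$, the point $p$ is unique. By compactness, $\omega(K+x^*)=0$.
\end{proof}

We close the section with necessary conditions. By \cite{GGS}, the space $X$ has the Mazur intersection property if and only if the weak$^*$ denting points of $B_{X^*}$ are norm dense in $S_{X^*}$.

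\begin{prop}\label{prop:nec}
If $X^*$ has property {\rm(F)}, then $X$ is an Asplund space with the Mazur intersection property. In particular, the extreme points of $B_{X^*}$ are dense in $S_{X^*}$.
\end{prop}

\begin{proof}
A non-Asplund space has an equivalent rough norm \cite[Section~I.5]{DGZ}. This is a norm $f$ such that, for some $c>0$ and all $x$,
\[
\limsup_{y\to0}\frac{f(x+y)+f(x-y)-2f(x)}{\|y\|}\ge c .
\]
Every $g$ with $\|g-f\|<c/2$ is then nowhere Fr\'echet differentiable, contrary to Corollary~\ref{cor:positive}.

Next, let $x^*\ne0$ satisfy $\omega(B_{X^*}+x^*)=0$, and put $p=x^*/\|x^*\|$. Such points $p$ are dense in $S_{X^*}$. Given $\beta>0$, choose $v\in S_X$ with $p(v)>1-\beta$. The slice $\{q\in B_{X^*}:q(v)>1-\beta\}$ contains $p$, and its elements satisfy $\|q+x^*\|>(1-\beta)(1+\|x^*\|)$. So its diameter tends to $0$ with $\beta$, and $p$ is weak$^*$ denting.
\end{proof}

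\section{Two preparatory results}\label{sec:prelim}

The first result of this section produces a $1$-Lipschitz map which, along many segments, alternates between slope almost $0$ and slope almost $1$. At a point where the map itself has slope less than $1$, the flat parts occupy a definite proportion of nearby segments, and this will keep the derivative of any small perturbation below the norm. At every other point we destroy differentiability in a way that survives perturbation. The method is related to lamination in convex integration and to the constructions of non-differentiable maps described in \cite{ACP}.

The construction will be applied to an auxiliary norm. So, until the end of the proof of Proposition~\ref{prop:terrace}, all metric notions in $X$ refer to a norm denoted by $|\cdot|$. We write $|I|$ for the length of a segment and $N(S,R)=\{x:\dist(x,S)\le R\}$. A number $\eta\in(0,1]$ is fixed.

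\begin{definition}
A vector $v$ with $|v|=1$ is \emph{$\beta$-flexible} if for each $w\in B_Y$ there are $A_1,A_2\in L(X,Y)$ with
\[
A_iv=w,\qquad\|A_i\|\le\max\{\|w\|,1/2\}+\beta,\qquad\|A_1-A_2\|\ge\eta .
\]
A non-degenerate closed segment is $\beta$-flexible if it is parallel to such a vector.
\end{definition}

\begin{definition}
A map $f$ is \emph{$(\beta,\theta)$-terraced} on a segment $I$ if $I$ can be cut into finitely many consecutive pieces $[a,b]$ of three kinds:
\begin{itemize}
\item \emph{flat} pieces, with $\|f(b)-f(a)\|\le\beta|b-a|$, of total length at least $(\theta-3\beta)|I|$;
\item \emph{steep} pieces, with $\|f(b)-f(a)\|\ge(1-3\beta)|b-a|$;
\item \emph{exceptional} pieces, of total length at most $\beta|I|$.
\end{itemize}
\end{definition}

Recall that a family of sets is \emph{discrete} if every point has a neighbourhood meeting at most one of them.

\begin{prop}\label{prop:terrace}
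Let $f_1\in L(X,Y)$ and $\|f_1\|<1$. Suppose that to each $k\in\N$, each $\beta\in(0,1/12]$ and each continuous $\lambda:X\longrightarrow[1/2,1)$ there is assigned a discrete family $\mathcal I(k,\beta,\lambda)$ of $\beta$-flexible segments. Then there are a $1$-Lipschitz map $f:X\longrightarrow Y$ with $f(0)=0$ and $f-f_1$ bounded, positive numbers $\beta_k\longrightarrow0$, and continuous functions $\lambda_k:X\longrightarrow[1/2,1)$ with the following properties.
\begin{enumerate}
\item[(a)] The map $f$ is $(\beta_k,1-\max_I\lambda_k)$-terraced on every segment $I$ of the family $\mathcal I_k:=\mathcal I(k,\beta_k,\lambda_k)$.
\item[(b)] If $g-f$ is $\eta/4$-Lipschitz and $g$ is Fr\'echet differentiable at $x$, then $\rho:=1-\sup_k\lambda_k(x)>0$ and
\[
\liminf_{s\downarrow0}\ \frac1s\sup_{|y|\le s}\|f(x+y)-f(x)\|\le1-\rho .
\]
\end{enumerate}
\end{prop}

The proof is an induction, and we first describe its step near one segment. A \emph{majorant} of a map $f$ is a continuous function $\lambda\ge1/2$ on $X$ with $\sup\lambda<1$ and $\lip(f,\cdot)\le\lambda$. We say that $f$ \emph{turns at $x$ below the scale $e$} if there are $r_1,r_2\in(0,e)$ and $A_1,A_2\in L(X,Y)$ such that $\|A_1-A_2\|\ge\eta$ and
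\begin{equation}\label{eq:turn}
\sup_{|y|\le r_i}\|f(x+y)-f(x)-A_iy\|\le\eta r_i/8\qquad(i=1,2).
\end{equation}

\begin{lemma}\label{lem:segment}
Let $\lambda\le1-6\beta$ be a majorant of $f$, let $I$ be a $\beta$-flexible segment, let $U\supset I$ be open, and let $e>0$. Then there are a map $\tilde f$ with a majorant $\tilde\lambda\le1-\beta$, a set $J\subset U$ and a number $e'>0$ such that:
\begin{enumerate}
\item[(i)] $\tilde f=f$ and $\tilde\lambda=\lambda$ outside $U$, $\|\tilde f-f\|_\infty\le e$, and $\tilde\lambda\le\lambda+4\beta$ outside $J$;
\item[(ii)] every map $F$ with $\sup_U\|F-\tilde f\|\le e'$ is $(\beta,1-\max_I\lambda)$-terraced on $I$ and turns below the scale $e$ at each point of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\exp(-3/\beta)$. We shall use a standard logarithmic cut-off four times. Suppose that $g$ and $\varphi$ are $1$-Lipschitz and $\|g-\varphi\|\le\kappa R$ on a segment $S$. Write $d=\dist(\cdot,S)$. Let $\chi=1$ where $d\le\kappa R$, let $\chi=0$ where $d\ge R$, and let $\chi=\frac\beta3\log(R/d)$ in between. We say that $\bar g=g+\chi(\varphi-g)$ is obtained by \emph{gluing $\varphi$ into $g$ along $S$ with radius $R$}. It equals $\varphi$ on $N(S,\kappa R)$ and $g$ outside $N(S,R)$. Since $\|\varphi-g\|\le\kappa R+2d$, we have $\|\bar g-g\|_\infty\le3R$. Where $\kappa R\le d\le R$, we have $\lip(\chi,\cdot)\le\beta/(3d)$ and $\|\varphi-g\|\le3d$. So the product rule gives, for all $x$,
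\begin{equation}\label{eq:glue}
\lip(\bar g,x)\le\max\{\lip(g,x),\lip(\varphi,x)\}+\beta .
\end{equation}

Write $I=\{a+tv:0\le t\le\ell\}$ with $v$ a $\beta$-flexible vector. Take a norm-one functional $v^*$ with $v^*(v)=1$, and put $t(x)=v^*(x-a)$. Choose $R\in(0,e/12)$ such that $N(I,2R)\subset U$ and $|\lambda(x)-\lambda(y)|\le\beta$ whenever $y\in I$ and $|x-y|\le3R$.

\emph{Step 1: making the map piecewise affine on $I$.} Cut $I$ into finitely many segments $H_j$ of length at most $\kappa R$. Let $P:\R\longrightarrow Y$ be the corresponding piecewise affine interpolant of $t\longmapsto f(a+tv)$, extended by constants outside $[0,\ell]$. Its slope $w_j$ on $t(H_j)$ satisfies $\|w_j\|\le\max_{H_j}\lambda$. If $x\in N(H_j,R)$, or if $x\in N(I,R)$ and $t(x)\in t(H_j)$, then $H_j\subset B(x,3R)$, and so
\begin{equation}\label{eq:w}
\|w_j\|\le\lambda(x)+\beta .
\end{equation}
Hence $\lip(P\circ t,\cdot)\le\lambda+\beta$ on $N(I,R)$. Also, $\|P\circ t-f\|\le\kappa R$ on $I$. Glue $P\circ t$ into $f$ along $I$ with radius $R$. The result $g_0$ satisfies $\lip(g_0,\cdot)\le\lambda+2\beta$.

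\emph{Step 2: the turn.} Let $I_j$ be $H_j$ shrunk about its midpoint by the factor $1-\beta$. Choose $R_1\le R$ so that the sets $N(I_j,R_1)$ are pairwise disjoint, and put
\[
R_2=\eta\kappa R_1/400,\qquad R_3=\eta\kappa R_2/400 .
\]
Let $A_{j,1},A_{j,2}$ be the operators given by flexibility for $w=w_j$. By \eqref{eq:w}, $\|A_{j,i}\|\le\lambda+2\beta$ on $N(I_j,R)$. For $i=1,2$, obtain $g_i$ by gluing into $g_{i-1}$, along each $I_j$ and with radius $R_i$, the affine map with linear part $A_{j,i}$ that agrees with $g_0$ on $I_j$. By \eqref{eq:glue}, $\lip(g_2,\cdot)\le\lambda+4\beta\le1-2\beta$.

\emph{Step 3: the terraces.} Cut $t(I_j)$ into intervals of length at most $\kappa R_3$. Define a continuous $P_j:\R\longrightarrow Y$ which agrees with $P$ at their endpoints, as follows. On an initial portion of each interval, of relative length $\|w_j\|/(1-2\beta)$, its slope is $(1-2\beta)w_j/\|w_j\|$. Everywhere else its slope is zero. (If $w_j=0$, then $P_j$ is constant.) Obtain $\tilde f$ by gluing $P_j\circ t$ into $g_2$ along each $I_j$ with radius $R_3$. Then $\lip(\tilde f,\cdot)\le1-\beta$ and $\|\tilde f-f\|_\infty\le12R$.

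Put $J=\bigcup_jN(I_j,2R_3)$. Take continuous $\theta_1,\theta_2:X\longrightarrow[0,1]$ such that $\theta_1=1$ on $N(I,R)$, $\theta_1=0$ outside $U$, $\theta_2=1$ on $\bigcup_jN(I_j,R_3)$, and $\theta_2=0$ outside $J$. Then
\[
\tilde\lambda=\max\{\lambda+4\beta\theta_1,\ (1-\beta)\theta_2\}\le1-\beta
\]
is a majorant of $\tilde f$, and (i) holds.

We turn to (ii). Declare the parts of $I$ outside $\bigcup_jI_j$ exceptional. Each $I_j$ consists of finitely many pieces on which $\tilde f$ is affine, with slope of norm $0$ or $1-2\beta$. Since $\|w_j\|/(1-2\beta)\le\|w_j\|+2\beta$, the pieces of slope $0$ have total length at least
\[
(1-\beta)\bigl(1-\max\nolimits_I\lambda-2\beta\bigr)|I|\ge\bigl(1-\max\nolimits_I\lambda-3\beta\bigr)|I| .
\]
So $F$ is terraced as required if $e'$ is small enough.

Finally, put $r_i=\kappa R_i/2$ for $i=1,2$, and let $x\in N(I_j,2R_3)$. The ball $B(x,r_i)$ lies in $N(I_j,\kappa R_i)\subset U$, where $g_i$ is affine with linear part $A_{j,i}$. Moreover, $\|\tilde f-g_i\|_\infty\le6R_{i+1}=3\eta r_i/100$. If $e'\le3\eta r_2/100$, then $\|F-g_i\|\le6\eta r_i/100$ on that ball, and \eqref{eq:turn} holds for $F$.
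\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:terrace}]
We construct maps $f_k$ with majorants $\lambda_k$, starting from $f_1$ and the constant $\lambda_1=\max\{\|f_1\|,1/2\}$. Once $\lambda_k$ is known, we put $\beta_k=2^{-k-3}(1-\sup\lambda_k)$ and
\[
s_k(x)=\tfrac12\sup\bigl\{r\in(0,1/k]:\ \diam\lambda_k\bigl(B(x,r)\bigr)\le1/k\bigr\}.
\]
The function $s_k$ is positive and $\frac12$-Lipschitz. We also construct functions $e_k\le s_k/k$ which are locally bounded below by positive constants, starting from $e_1=s_1$.

Suppose that $f_k$, $\lambda_k$, $e_k$ are given. A discrete family of closed sets in a metric space can be enlarged to a discrete family of open sets. Choose such sets $U_I\supset I$ for $I\in\mathcal I_k$. As $I$ is compact, we may assume that $\inf_{U_I}e_k>0$. Apply Lemma~\ref{lem:segment} to $f_k$, $\lambda_k$, $\beta_k$, $I$, $U_I$ and $e=\frac12\inf_{U_I}e_k$, and call the resulting set and number $J_I$ and $e_I'$. By discreteness, all these modifications can be made at once. They give a map $f_{k+1}$ with a majorant $\lambda_{k+1}\le1-\beta_k$, and $\|f_{k+1}-f_k\|\le e_k/2$ pointwise. Outside $J_k=\bigcup_IJ_I$ we have
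\begin{equation}\label{eq:room}
1-\lambda_{k+1}\ge1-\lambda_k-4\beta_k\ge(1-2^{-k-1})(1-\lambda_k).
\end{equation}
Let $e_{k+1}$ be the minimum of $e_k/2$, of $s_{k+1}/(k+1)$ and, on $U_I$, of $e_I'$.

The maps $f_k$ converge uniformly to a $1$-Lipschitz map $f$, with $\|f-f_k\|\le e_k$ pointwise. In particular, $f-f_1$ is bounded, and $\|f-f_{k+1}\|\le e_I'$ on $U_I$ for $I\in\mathcal I_k$. So (a) holds, and $f$ turns below the scale $1/k$ at each point of $J_k$.

Let $g$ and $x$ be as in (b). If $x$ belonged to infinitely many $J_k$, we would have \eqref{eq:turn} with arbitrarily small radii. For small radii it gives $\|g'(x)-A_i\|<\eta/2$ for $i=1,2$, contrary to $\|A_1-A_2\|\ge\eta$. Hence \eqref{eq:room} holds at $x$ for all large $k$, and $\rho>0$. Put $s=s_k(x)$. On $B(x,s)$ the map $f_k$ is $(1-\rho+1/k)$-Lipschitz, and $\|f-f_k\|\le3s/(2k)$. Therefore
\[
\sup_{|y|\le s}\|f(x+y)-f(x)\|\le(1-\rho+4/k)s,
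\]
which proves (b). It remains to replace $f$ by $f-f(0)$.
\end{proof}

The second result shows that the failure of (F) supplies enough flexible segments to connect any two points efficiently. From now on $\|\cdot\|$ is again the given norm of $X$.

\begin{lemma}\label{lem:route}
Suppose that $X^*$ fails property {\rm(F)}. Then there are $\eta,\tau\in(0,1]$ and a norm $|\cdot|$ on $X$, with $\frac12\|\cdot\|\le|\cdot|\le\|\cdot\|$ and $\sup_{v\in S_X}|v|=1$, such that the following holds. For all $\beta>0$ and $y\ne z$ there are pairwise disjoint segments $[a_i,b_i]$, $1\le i\le n$, which are $\beta$-flexible for $|\cdot|$, $\eta$ and $Y=\R$, and satisfy
\begin{equation}\label{eq:route}
\begin{gathered}
\sum_{i=1}^n\|b_i-a_i\|\le\|z-y\|,\\
\sum_{i=1}^n|b_i-a_i|-\tau\sum_{i=0}^n\|a_{i+1}-b_i\|>|z-y|-\beta,
\end{gathered}
\end{equation}
where $b_0=y$ and $a_{n+1}=z$.
\end{lemma}

We call such a family of segments a \emph{$\beta$-route} from $y$ to $z$.

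\begin{proof}
By Lemma~\ref{lem:F}, after a translation and a dilation, there are a weak$^*$ compact convex set $K$ with $\|K\|=1$ and numbers $\eta_0\in(0,1]$, $\tau\in(0,1/4]$ such that
\begin{equation}\label{eq:bad}
\omega(K+y^*)>\eta_0\quad\text{whenever }\|y^*\|\le3\tau .
\end{equation}
Put $\eta=\eta_0/32$ and $|v|=\max\{\|v\|/2,\ \sup_{p\in K}|p(v)|\}$. Let $W$ be the symmetric set of those $v\in S_X$ for which $v/|v|$ is $\beta$-flexible. We claim that, for $\|x^*\|\le\tau$,
\begin{equation}\label{eq:W}
\sup_{v\in W}\bigl(|v|+x^*(v)\bigr)=M:=\sup_{v\in B_X}\bigl(|v|+x^*(v)\bigr).
\end{equation}

Since $\tau\le1/4$, we have $M=\max\|K\pm x^*\|$, and by symmetry we may assume that $M=\|K+x^*\|$. For a small $\alpha>0$ take $p\in K$ with $\|p+x^*\|>M-\alpha$, and put $y^*=x^*+\tau(p+x^*)$. Then $\|y^*\|\le3\tau$ and $\|K+y^*\|\ge\|p+y^*\|>(1+\tau)M-2\alpha$. By \eqref{eq:bad} there are $q\in K$ with $\|q-p\|>\eta_0/2$ and $v\in S_X$ such that
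\[
(q+x^*)(v)+\tau(p+x^*)(v)>(1+\tau)M-2\alpha .
\]
So both $(p+x^*)(v)$ and $(q+x^*)(v)$ exceed $M-2\alpha/\tau$. Both are at most $|v|+x^*(v)\le M$. It follows that
\[
|v|+x^*(v)>M-2\alpha/\tau,
\]
and that $p$ and $q$ take values in $(1-4\alpha/\tau,1]$ at $\hat v=v/|v|$. To prove the claim, we show that $v\in W$ for small $\alpha$.

The norm dual to $|\cdot|$ dominates the given norm of $X^*$ and is at most $1$ on $K$. In this norm, for small $\alpha$, the functionals $p_1=p/p(\hat v)$ and $q_1=q/q(\hat v)$ have norm at most $1+\beta$ and are at distance at least $\eta_0/4$. For $w\in[-1,1]$ put $A_1=wp_1$. Put $A_2=wq_1$ if $|w|\ge1/8$, and $A_2=wp_1+(q_1-p_1)/8$ otherwise. In the second case the norm of $A_2$ is at most $3(1+\beta)/8$. Thus $\hat v$ is $\beta$-flexible, and \eqref{eq:W} is proved.

Let $\ell=\|z-y\|$ and $u=(z-y)/\ell$. For a finitely supported probability measure $\mu$ on $W$ and for $x^*\in\tau B_{X^*}$, put
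\[
\Phi(\mu,x^*)=\int\bigl(|v|+x^*(v)\bigr)\,d\mu(v)-x^*(u).
\]
By \eqref{eq:W}, $\sup_\mu\Phi(\mu,x^*)\ge|u|$ for every $x^*$. The function $\Phi$ is affine in each variable and is continuous in $x^*$ on a weak$^*$ compact convex set. So the minimax theorem \cite{Fan} gives $\sup_\mu\min_{x^*}\Phi\ge|u|$. Hence there are $v_i\in W$ and positive $\mu_i$ with sum $1$ such that
\[
\sum_i\mu_i|v_i|-\tau\Bigl\|u-\sum_i\mu_iv_i\Bigr\|>|u|-\beta/\ell .
\]
The edges of the polygonal path that starts at $y$ and has increments $\ell\mu_iv_i$ satisfy \eqref{eq:route}.

It remains to make them disjoint. As $\R$ has property (F), we have $\dim X\ge2$. After arbitrarily small translations, no two edges lie on the same line, so they have only finitely many common points. Delete short relatively open pieces around these points. The remaining segments still satisfy \eqref{eq:route}, because its second inequality is strict.
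\end{proof}

\section{Bishop-Phelps theorem for derivatives}\label{sec:main}

We are now in a position to prove the main result.

\begin{theorem}\label{th:main}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\FA(X)$ is dense in $\Lip(X)$;
\item[(ii)] $\FA(X)$ is residual in $\Lip(X)$;
\item[(iii)] $X^*$ has property {\rm(F)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor:positive} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is Baire's theorem. Suppose that (iii) fails, and take $|\cdot|$, $\eta$, $\tau$ from Lemma~\ref{lem:route}. Let $D$ be a dense subset of $X$ of cardinality $\dens X$, and let $\Pi$ be the set of pairs of distinct points of $D$. We first define the families $\mathcal I(k,\beta,\lambda)$, which will not depend on $\lambda$.

If $\dim X<\infty$, arrange $\Pi$ in a sequence in which every pair occurs infinitely often, and let $\mathcal I(k,\beta,\lambda)$ be a $\beta$-route for the $k$-th pair.

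If $\dim X=\infty$, index $\Pi$ by the ordinals $\alpha<\dens X$, and let $C_\alpha$ be the union of a $\beta$-route for the $\alpha$-th pair. Choose recursively vectors $d_\alpha$ of norm $1/k$ whose distance from the closed linear span of $C_\alpha\cup\bigcup_{\gamma<\alpha}(C_\gamma+d_\gamma)$ is at least $1/(2k)$. Riesz's lemma allows this, since the span is either finite-dimensional or of density less than $\dens X$. The sets $C_\alpha+d_\alpha$ are at mutual distance at least $1/(2k)$, so the segments of all the translated routes form a discrete family. We take it as $\mathcal I(k,\beta,\lambda)$.

Put $\eps=\min\{\eta,\tau\}/8$. Since $\sup_{S_X}|v|=1$, there is $f_1\in X^*$ with $\|f_1\|>1-\eps$ whose norm with respect to $|\cdot|$ is less than $1$. Let $f$ be given by Proposition~\ref{prop:terrace}. Then $\|f\|\le1$, and $\|f\|\ge\|f_1\|>1-\eps$ because $f-f_1$ is bounded. We show that no $g$ with $\|g-f\|\le\eps$ belongs to $\FA(X)$.

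Write $L=\|g\|>1-2\eps$ and $c=1-3\eps$, and put
\[
G=g-cf=(g-f)+3\eps f,\qquad\Psi(v)=L\|v\|-c|v|\ge\eps\|v\| .
\]
Note that $\|G\|\le4\eps\le c\tau\le1$. The key point is the inequality
\begin{equation}\label{eq:key}
G(z)-G(y)\le\Psi(z-y)\qquad(y,z\in X).
\end{equation}

Consider a segment of $\mathcal I_k$, with either orientation, and write $\beta=\beta_k$. Let $[a,b]$ be a non-exceptional piece of it. If $f(b)-f(a)\ge(1-3\beta)|b-a|$, then the formula $G=g-cf$ gives
\[
G(b)-G(a)\le\Psi(b-a)+3\beta\|b-a\| .
\]
Otherwise $f(b)-f(a)\le\beta|b-a|$, and the same estimate follows from $G=(g-f)+3\eps f$. On an exceptional piece, $G(b)-G(a)\le\|b-a\|$. Adding up, we obtain for the whole segment $[a,b]\in\mathcal I_k$ that
\[
G(b)-G(a)\le\Psi(b-a)+4\beta\|b-a\| .
\]

Let $(y,z)\in\Pi$. For infinitely many $k$, the family $\mathcal I_k$ contains a $\beta_k$-route from $y+d$ to $z+d$, where $\|d\|\le1/k$. We use the last estimate on its segments and $\|G\|\le c\tau$ on the gaps between them. By \eqref{eq:route},
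\[
G(z+d)-G(y+d)\le L\|z-y\|-c|z-y|+\beta_k+4\beta_k\|z-y\| .
\]
Letting $k\to\infty$, we get \eqref{eq:key} on $\Pi$, and then everywhere by continuity.

Suppose that $g$ is Fr\'echet differentiable at $x$. The function $g-f$ is $2\eps$-Lipschitz for $|\cdot|$, and $2\eps\le\eta/4$. Let $\rho>0$ be given by Proposition~\ref{prop:terrace}(b). For $u\in S_X$, inequality \eqref{eq:key} yields
\begin{align*}
g'(x)u&\le\Psi(u)+c\liminf_{s\downarrow0}\frac{f(x+su)-f(x)}s\\
&\le L-c|u|+c(1-\rho)|u|\le L-c\rho/2 .
\end{align*}
Hence $\|g'(x)\|<\|g\|$.
\end{proof}

For maps of the Euclidean plane into itself every direction is flexible. This gives an obstruction that does not depend on the norms.

\begin{theorem}\label{th:vector}
Let $\dim X\ge2$ and $\dim Y\ge2$. Then $\Lip(X,Y)$ contains a ball in which every map $g$ satisfies $\|g'(x)\|<\|g\|$ at every point $x$ of G\^ateaux differentiability.
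\end{theorem}

\begin{proof}
Consider first maps from $\R^2$ to $\R^2$, with the Euclidean norm $|\cdot|$ and $\eta=1$. Let $v,v^\perp$ be an orthonormal basis, let $|w|\le1$, and let $n$ be a unit vector orthogonal to $w$. The two operators given by $v\longmapsto w$ and $v^\perp\longmapsto\pm n/2$ have norm $\max\{|w|,1/2\}$ and are at distance $1$. So every segment is $\beta$-flexible for every $\beta$.

Let $\{v_k\}$ be dense in the unit circle. Given $k$ and $\lambda$, choose $\ell\in(0,1/k)$ such that $|\lambda(\xi)-\lambda(\zeta)|\le1/k$ whenever $|\xi|\le k$ and $|\xi-\zeta|\le2\ell$. Take a finite $\ell/k$-net of the disc $\{|\xi|\le k\}$, no two points of which lie on a line parallel to $v_k$. Let $\mathcal I(k,\beta,\lambda)$ consist of the segments $[\zeta,\zeta+\ell v_k]$ with $\zeta$ in the net. Proposition~\ref{prop:terrace}, with $f_1=\frac12\mathrm{Id}$, gives a non-constant map $F:\R^2\longrightarrow\R^2$. Let $\ell_k$ be the length of the segments of $\mathcal I_k$.

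Choose operators $Q:X\longrightarrow\R^2$, $S:\R^2\longrightarrow X$, $E:\R^2\longrightarrow Y$ and $P:Y\longrightarrow\R^2$ with $QS=PE=\mathrm{Id}$, and put $f=E\circ F\circ Q$. Fix $\eps>0$ with $2\eps<\|f\|$ and $\eps\|P\|\|S\|\le1/4$. Let $\|g-f\|\le\eps$, so that $L=\|g\|>\eps$. Suppose that $g$ is G\^ateaux differentiable at $x$, and put $\xi=Qx$. The map $\zeta\longmapsto Pg(x+S(\zeta-\xi))$ is Lipschitz on $\R^2$ and G\^ateaux differentiable at $\xi$, hence Fr\'echet differentiable there. It differs from $F$ by a $\frac14$-Lipschitz map. Therefore $\rho=1-\sup_k\lambda_k(\xi)>0$. We claim that
\begin{equation}\label{eq:vec}
\|g'(x)u\|\le L-\rho(L-\eps)\qquad(u\in S_X).
\end{equation}

If $Qu=0$, then $\|g'(x)u\|\le\eps$, and \eqref{eq:vec} holds. Otherwise, let $k$ run through a subsequence along which $v_k\longrightarrow Qu/|Qu|$ and $k\ge|\xi|$. Choose $I_k=[\zeta_k,\zeta_k+\ell_kv_k]\in\mathcal I_k$ with $|\zeta_k-\xi|\le\ell_k/k$. The flat pieces occupy a proportion $\theta_k\ge\rho-1/k-3\beta_k$ of $I_k$. Put
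\[
x_k=x+S(\zeta_k-\xi),\qquad u_k=u+S\bigl(|Qu|v_k-Qu\bigr),\qquad t_k=\ell_k/|Qu| .
\]
Then $Q$ maps $[x_k,x_k+t_ku_k]$ affinely onto $I_k$. We use $\|g-f\|\le\eps$ on the preimages of the flat pieces and $\|g\|=L$ on the rest. This gives
\[
\frac{\|g(x_k+t_ku_k)-g(x_k)\|}{t_k}\le\bigl(L-\theta_k(L-\eps)\bigr)\|u_k\|+\beta_k\|E\|\,|Qu| .
\]
Since $t_k\longrightarrow0$, $\|x_k-x\|/t_k\longrightarrow0$ and $u_k\longrightarrow u$, the left-hand side tends to $\|g'(x)u\|$. This proves \eqref{eq:vec}.
\end{proof}

By \cite[Theorem~3.1]{CCM}, the set $\FA(\R,Y)$ is dense if and only if $Y$ has the RNP. So the picture is complete.

\begin{corollary}\label{cor:all}
The set $\FA(X,Y)$ is dense in $\Lip(X,Y)$ if and only if either $\dim X=1$ and $Y$ has the RNP, or $\dim Y=1$ and $X^*$ has property {\rm(F)}.
\end{corollary}

Section~\ref{sec:F} makes the scalar case explicit for many spaces.

\begin{corollary}\label{cor:ex}
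Let $X$ be a Banach space.
\begin{enumerate}
\item[(a)] If $X$ is Fr\'echet smooth and has the RNP, then $\FA(X)$ is residual.
\item[(b)] If $\dim X=2$, then $\FA(X)$ is dense if and only if $X$ is smooth.
\item[(c)] $\FA(X)$ is not dense if $X$ is $c_0$, or a space $C(K)$ or $L_1(\mu)$ of dimension at least two.
\item[(d)] A separable $X$ has an equivalent norm for which $\FA(X)$ is dense if and only if $X^*$ is separable.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{th:main} with Propositions~\ref{prop:RNP}, \ref{prop:renorm} and~\ref{prop:nec}. For a non-smooth plane and for the spaces in (c), the extreme points of the dual ball are not dense in the dual sphere. For (d), recall that a separable Asplund space has separable dual.
\end{proof}

We finish with a counterpart of the Bishop-Phelps-Bollob\'as theorem of \cite[Theorem~5.3]{KMS}, from whose proof we borrow the localizing function. Uniform smoothness takes the place of uniform convexity, and the derivative takes the place of the direction.

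\begin{corollary}
Let $X$ be uniformly smooth. For every $\eps\in(0,1)$ there is $\delta>0$ with the following property. Suppose that $\|f\|=1$, $x\ne y$ and $f(x)-f(y)>(1-\delta)\|x-y\|$, and let $x^*\in S_{X^*}$ satisfy $x^*(x-y)=\|x-y\|$. Then there are $g\in\Lip(X)$ and a point $z$ of Fr\'echet differentiability of $g$ such that $\|g'(z)\|=\|g\|=1$ and
\[
\|g-f\|<\eps,\qquad\|g'(z)-x^*\|<\eps,\qquad\dist(z,[x,y])<\eps .
\]
\end{corollary}

\begin{proof}
Passing to a subsegment, assume that $\|x-y\|<\eps$. Let $\tau=\eps/8$ and $\delta<\tau/3$. Put
\[
h(\cdot)=\max\{\|x-y\|-\|x-\cdot\|,\,0\},\qquad g_0=f+\tau\bigl(x^*+h-h(0)\bigr).
\]
Then $1+2\tau-\delta<\|g_0\|\le1+2\tau$. By Corollary~\ref{cor:ex}(a) there are $g_1$ with $\|g_1-g_0\|<\delta$ and a point $z$ of Fr\'echet differentiability with $\|g_1'(z)\|=\|g_1\|>1+2\tau-2\delta$. Outside $B(x,\|x-y\|)$ we have $\lip(g_1,\cdot)\le1+\tau+\delta<\|g_1\|$, so $\|z-x\|<\eps$. The functional $g=g_1/\|g_1\|$ satisfies $\|g-f\|\le4\tau+2\delta<\eps$.

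By reflexivity, $g'(z)v=1$ for some $v\in S_X$. Then $\|g_1\|\le1+\tau+\delta+\tau x^*(v)$, whence $x^*(v)>1-3\delta/\tau$ and $\|g'(z)+x^*\|>2-3\delta/\tau$. As $X^*$ is uniformly convex, this gives $\|g'(z)-x^*\|<\eps$ once $\delta$ is small enough.
\end{proof}

\end{document}
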